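\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Neutrino Mixing, the $T$ Parameter, and the Limits of Their Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixing with heavy gauge singlets weakens the gauge couplings of the neutrinos by an amount $\eps$, and a negative $T$ parameter can hide this from the $Z$-pole data. We determine how much $T$ the singlets themselves can supply. For any number of singlets, with any masses and flavor structure, the one-loop result obeys $-0.2489\,\xi\le\alpha T\le\xi$, where $\xi=\tr(\eps YY^\dagger)/32\pi^2$ and $Y$ is the Yukawa matrix. Both constants are optimal. Within the unitarity limit on $Y$, at most 2\% of a universal $\eps$ can therefore be canceled by $T$. A negative $T$ remains possible when the one-loop neutrino masses vanish, but for singlets above 500~GeV the lower bound tightens to $-0.011\,\xi$. We also bound the Yukawa-enhanced vertex and box corrections. With all of these included, the $W$ mass and the effective weak mixing angle limit a universal $\eps$ to less than $0.9\times10^{-3}$ at 95\% confidence.
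\end{abstract}

\maketitle

\section{Introduction}

The NuTeV experiment \cite{NuTeV} reported a value of the neutral current parameter $g_L^2$ about $3\sigma$ below the Standard Model (SM) prediction. Loinaz, Okamura, Takeuchi, and Wijewardhana \cite{LOTW} attributed the deficit to mixing with heavy gauge singlets, which multiplies the $Z\nu\nu$ coupling by $(1-\eps)$ and the $W\ell\nu$ coupling by $(1-\eps/2)$. They observed that, apart from the invisible width, the $Z$-pole data see $\eps$ only through the sum $\alpha T+\eps$, where $T$ is the oblique parameter of Ref.~\cite{PT}. Treating the two as independent, they found
\begin{equation}
\eps=0.0030\pm0.0010\;,\qquad T=-0.44\pm0.15\;.
\label{LOTWfit}
\end{equation}
They ascribed the negative $T$ to a heavy Higgs boson, and noted that the neutrinos might also contribute, since Majorana fermions can make $T$ negative \cite{BS}.

With the Higgs boson at 125~GeV, only the second of these sources is left. Akhmedov \textit{et al.} \cite{Akhmedov} scanned models with three singlets and reported a substantial cancellation. Fern\'andez-Mart\'{\i}nez \textit{et al.} \cite{FM} showed that $T$ is positive for up to three singlets when lepton number is conserved, and suggested that this extends to larger numbers. In the cases they examined, a negative $T$ came with excessive radiative neutrino masses. The global fit of Ref.~\cite{Blennow} relies on that work to neglect the loops for any number of singlets. Hern\'andez-Tom\'e, Illana, and Masip \cite{HIM} obtained $T$ in closed form, with numerical limits of both signs, in a model with two singlets.

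These results leave the general case open. A larger singlet sector has many more masses and phases. Its radiative neutrino masses can be tuned away \cite{LMP,HIM}, and sectors with large lepton number violation continue to be proposed \cite{Han}. How negative can $T$ be in an \textit{arbitrary} singlet sector?

We answer this question at one loop. Let $Y$ be the neutrino Yukawa matrix, and regard $\eps$ as a $3\times3$ matrix in flavor space. We prove that
\begin{equation}
-\kappa\,\xi\;\le\;\alpha T\;\le\;\xi\;,\qquad
\xi\equiv\frac{\tr(\eps\,YY^\dagger)}{32\pi^2}\;,\qquad
\kappa=0.24889\ldots
\label{main}
\end{equation}
This holds for any number of singlets and to all orders in the mixing angles. For every nonzero $\eps$ and every $\xi>0$, each value in the interval is realized by some model, so the result cannot be improved.

The same method bounds the vertex and box corrections of the same order, and gives a much stronger bound when the radiative masses vanish. We then use current data to derive a limit on $\eps$ that allows for all of these loops.

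The loop amplitudes themselves are known in other forms \cite{KK,Akhmedov,FM,vertex,ZZ}. We rederive them in a form suited to our purpose. What is new, to our knowledge, is the set of inequalities they obey.

\section{The Data}

\begin{table}
\begin{tabular}{lcc}
\hline
Observable & SM prediction & Measured value\\
\hline
$M_W$ (GeV) & $80.3558\pm0.0061$ & $80.3625\pm0.0077$\\
$\sin^2\theta_\mathrm{eff}^\mathrm{lept}$ (LEP/SLC) & $\;0.231494\pm0.000056\;$ & $0.23150\pm0.00016$\\
$\sin^2\theta_\mathrm{eff}^\mathrm{lept}$ (hadron colliders) & $\;0.231494\pm0.000056\;$ & $0.23149\pm0.00021$\\
$g_\tau/g_\mu$ (leptonic decays) & $1$ & $1.0010\pm0.0014$\\
\hline
\end{tabular}
\caption{Inputs to Sec.~\ref{fit}. The first three rows are from Ref.~\cite{Gfitter}, and the last is from Table~1 of Ref.~\cite{Blennow}.}
\label{data}
\end{table}

Our inequalities need no experimental input. The measurements to which we apply them are collected in Table~\ref{data}. The $W$ mass is the May 2026 combination, which omits the CDF result. The two values of the weak mixing angle average to
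\begin{equation}
\sin^2\theta_\mathrm{eff}^\mathrm{lept}=0.231496\pm0.000127\;.
\end{equation}
The deviations from the SM are thus
\begin{equation}
\delta M_W=6.7\pm9.8\ \mathrm{MeV}\;,\qquad
\delta\sin^2\theta_\mathrm{eff}^\mathrm{lept}=(0.2\pm13.9)\times10^{-5}\;.
\label{dev}
\end{equation}
Each SM input shifts the two predictions in opposite directions. The error budgets in Eqs.~(8) and (9) of Ref.~\cite{Gfitter} then give a correlation of $-0.09$ between the deviations.

Each prediction comes from an SM fit that omits that observable but keeps the other. Ref.~\cite{Blennow} avoids this slight double counting by calculating the predictions directly from (older) inputs. Using its values would raise our limits on $\eps$ by about $0.1\times10^{-3}$.

\section{The Corrections}

We add to the SM $n$ left-handed singlet Weyl fields $N_i$, with
\begin{equation}
-\mathcal{L}=Y^*_{fi}\,N_i\,\tilde H^\dagger L_f+\tfrac12 (M_R)_{ij}N_iN_j+\mathrm{h.c.}\;,
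\label{lag}
\end{equation}
where $f=e,\mu,\tau$. We neglect the charged lepton masses and the tree-level masses of the three light neutrinos. The latter approximation also covers a cancellation between tree and loop masses, since the tree-level mass is then of one-loop order and affects $T$ only at two loops.

The active neutrinos are $\nu_f=\sum_jU_{fj}\chi_j$, where the $\chi_j$ are mass eigenstates and $U$ is unitary. Let $M=\mathrm{diag}(M_i)$ contain the $n$ heavy masses. Let $\Theta$ be the corresponding $3\times n$ block of $U$, with columns $\Theta_i$. The suppression matrix is
\begin{equation}
\eps=\Theta\Theta^\dagger\;.
\end{equation}
We call its diagonal entries $\eps_f$ and its largest eigenvalue $\eps_\mathrm{max}$. Ref.~\cite{LOTW} takes it proportional to the unit matrix.

The full mass matrix is $\mathcal{M}=U^*\,\mathrm{diag}(0,M)\,U^\dagger$. The active blocks of $\mathcal{M}$ and $\mathcal{M}^\dagger\mathcal{M}$ give two exact relations,
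\begin{equation}
\Theta M\Theta^T=0\;,\qquad
\Theta M^2\Theta^\dagger=\frac{v^2}{2}\,YY^\dagger\;,
\label{sumrules}
\end{equation}
with $v=246$~GeV. Everything we need can be written in terms of two $3\times3$ matrices that depend on the squared Euclidean loop momentum $x$:
\begin{equation}
K(x)=\Theta\,\frac{M^2}{x+M^2}\,\Theta^\dagger\;,\qquad
F(x)=\Theta\,\frac{M}{x+M^2}\,\Theta^T\;.
\end{equation}
The propagator $\langle\nu\bar\nu\rangle$ is proportional to $(1-K)/x$, and the lepton number violating propagator $\langle\nu\nu\rangle$ is proportional to $F$. Define the non-negative numbers
\begin{equation}
A=\frac{1}{16\pi^2v^2}\int_0^\infty\! dx\;\tr K^2\;,\qquad
B=\frac{1}{16\pi^2v^2}\int_0^\infty\! dx\;2x\,\tr FF^\dagger\;.
\end{equation}
The second integral converges because Eq.~(\ref{sumrules}) makes $F$ fall as $1/x^2$. Euclidean representations of this kind are familiar from work on dynamical masses \cite{PS}.

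\subsection{The $T$ Parameter}

Consider a current $\bar\chi\bar\sigma^\mu C\chi$, with $C$ Hermitian, built from Weyl fields of masses $m_j$. In the normalization of Ref.~\cite{PT}, its vacuum polarization at zero momentum is
\begin{equation}
\Pi(0)=-\frac{1}{16\pi^2}\int x\,dx\sum_{jk}
\frac{x\,|C_{jk}|^2-2m_jm_k\,\mathrm{Re}\,C_{jk}^2}{(x+m_j^2)(x+m_k^2)}\;.
\end{equation}
Dimensional regularization is understood, and only a convergent difference is used. For the isospin current $J_1=\frac12(\bar\nu\bar\sigma\ell+\bar\ell\bar\sigma\nu)$, the sum equals $\tr(1-K)/2x$. For $J_3=\frac12(\bar\nu\bar\sigma\nu-\bar\ell\bar\sigma\ell)$, it equals $[\tr(1-K)^2+3]/4x-\frac12\tr FF^\dagger$. Hence
\begin{equation}
\alpha T=\frac{4}{v^2}\left[\Pi_{11}(0)-\Pi_{33}(0)\right]=A-B\;.
\label{T}
\end{equation}
If lepton number is conserved then $F=0$, so $T\ge0$ for every $n$. This proves the extension suggested in Ref.~\cite{FM}.

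\subsection{The Vertex and the Box}

For the non-oblique corrections we assume $M_i\gg M_Z$ and keep the terms of order $Y^4v^2/16\pi^2M^2$. These can be calculated with the gauge fields treated as external and the Goldstone bosons $G^\pm$ massless \cite{gaugeless}. The terms we drop, which include $\alpha S$ and $\alpha U$, are of order $\eps$ times an SM loop factor, up to logarithms.

First consider the shift $\delta g_f$ in the coupling $-\frac12+s^2$ of the $Z$ to a left-handed charged lepton. Write the $Z$ charge as $X+(\frac12-s^2)Q$, with $X=T_3-Q/2$. The $Q$ part is not renormalized at zero momentum. Neither $\ell_L$ nor $G^\pm$ carries $X$, so the whole shift comes from the term $\frac12\bar\nu\bar\sigma^\mu\nu$ in the $X$ current.

The Goldstone coupling is $(\sqrt2/v)M_i\Theta^*_{fi}\,\chi_i\ell_fG^+$, up to a sign. Solving the linear field equations of the $\chi_i$ with this source gives
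\begin{equation}
\nu=\pm\frac{\sqrt2}{v}\left[K\,(G^+\ell)+F\;i\sigma\!\cdot\!\partial\,(G^-\bar\ell\,)\right]\;,
\end{equation}
where $x$ stands for $\partial^2$. Insert this in the current and contract $G^+$ with $G^-$, which supplies $\int dx/16\pi^2$. In the $F$ term, averaging over directions turns $\ell\,(\sigma\!\cdot\!k)\bar\sigma^\mu(\sigma\!\cdot\!k)\,\bar\ell$ into $-\frac x2\,\bar\ell\bar\sigma^\mu\ell$. Therefore
\begin{equation}
\delta g_f=\frac{1}{16\pi^2v^2}\int_0^\infty\!dx\left[K^2-\frac x2\,FF^\dagger\right]_{ff}\;.
\label{vertex}
\end{equation}
As a check, $K=m_t^2/(x+m_t^2)$ and $F=0$ give the known shift $m_t^2/16\pi^2v^2$ of the $Zb\bar b$ coupling.

Next consider the box correction to muon decay. At leading order in $v^2/M^2$ we may work in the symmetric phase, with $Y=\sqrt2\,\Theta M/v$. Treat the doublets $L_a$ as constant background fields, where $a$ is the $SU(2)$ index, and let $\Phi=\tilde H^*$. Eliminating the singlets leaves
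\begin{align}
\mathcal{L}&=\Phi^\dagger(k^2+V)\Phi+\tfrac12\left(\Phi^TW\Phi+\mathrm{h.c.}\right)\;,\nonumber\\
V_{ab}&=\frac{2}{v^2}\,\bar L_a\,K\,\bar\sigma\!\cdot\!k\,L_b\;,\qquad
W_{ab}=-\frac{2x}{v^2}\,L_a^TF^*L_b\;.
\end{align}
In $W$ we have used $\Theta M^3(x+M^2)^{-1}\Theta^T=-xF$, which follows from Eq.~(\ref{sumrules}). The $\Phi$ loop generates the four-lepton term
\begin{equation}
\delta\mathcal{L}=\frac{1}{32\pi^2}\int_0^\infty\frac{dx}{x}\left(\tr V^2+\tr WW^\dagger\right)\;.
\end{equation}
Muon decay is governed by $\mathcal{O}=(\bar e\bar\sigma^\rho\nu_e)(\bar\nu_\mu\bar\sigma_\rho\mu)$, whose tree-level coefficient is $-2/v^2$. We replace $k_\rho k_\sigma$ by $-xg_{\rho\sigma}/4$ and use the Fierz identity $(\nu_e\mu)(\bar e\bar\nu_\mu)=\mathcal{O}/2$. The relative correction to the amplitude is then
\begin{equation}
\delta_\mathrm{box}=\frac{1}{16\pi^2v^2}\int_0^\infty\!dx\left[\frac12K_{ee}K_{\mu\mu}-x\,|F_{e\mu}|^2\right]\;.
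\label{box}
\end{equation}

\subsection{The Observables}

Loops also correct the $W\ell\nu$ vertex. We absorb this by letting $\eps_f$, in tree-level terms, denote the physical suppression of that vertex. Inside a loop term the distinction is of two-loop order. With $\bar\eps=(\eps_e+\eps_\mu)/2$, the Fermi constant is $G_F=G_\mu(1+\bar\eps-\delta_\mathrm{box})$.

We take the dependence of the observables on $G_F$ and $T$ from Ref.~\cite{LOTW}. In addition, the vertex correction changes $\sin^2\theta_\mathrm{eff}^\mathrm{lept}$ from $s^2$ to $s^2/(1-2\delta g_f)$. Thus
\begin{align}
\frac{\delta M_W}{M_W}&=\frac{s^2}{2(c^2-s^2)}\,\eps_W\;, &
\eps_W&\equiv\bar\eps+\frac{c^2}{s^2}\,\alpha T-\delta_\mathrm{box}\;,\nonumber\\
\delta\sin^2\theta_\mathrm{eff}^\mathrm{lept}&=-\frac{s^2c^2}{c^2-s^2}\,\eps_Z\;, &
\eps_Z&\equiv\bar\eps+\alpha T-\delta_\mathrm{box}-\frac{2(c^2-s^2)}{c^2}\,\delta g\;.
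\label{obs}
\end{align}
Here $\delta g$ is an average of the $\delta g_f$, with weights that depend on the measurement. Our bounds will hold for any weights.

\section{The Bounds}

We first carry out the integrals. Define
\begin{equation}
P_{ij}=\sqrt{M_iM_j}\;\Theta_i^\dagger\Theta_j\;,\qquad
u_{ij}=\ln\frac{M_i}{M_j}\;,\qquad
\phi(u)=\frac{u}{\sinh u}\;,\qquad
\psi(u)=u\coth u-1\;.
\end{equation}
The first relation in Eq.~(\ref{sumrules}) implies
\begin{equation}
\sum_iP_{ij}^2=\sum_jP_{ij}^2=0\;.
\label{null}
\end{equation}
So any term that depends on only one index, or on neither, drops out of a double sum weighted by $P_{ij}^2$. The elementary integrals are
\begin{align}
\int_0^\infty\frac{M_iM_j\,dx}{(x+M_i^2)(x+M_j^2)}&=\phi(u_{ij})\;,\nonumber\\
\int_0^{\Lambda^2}\!\frac{x\,dx}{(x+M_i^2)(x+M_j^2)}&=\ln\frac{\Lambda^2}{M_iM_j}-1-\psi(u_{ij})+O(\Lambda^{-2})\;.
\end{align}
By Eq.~(\ref{null}), only $\psi$ survives from the second line. Using the second relation in Eq.~(\ref{sumrules}) for $\xi$, we obtain
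\begin{align}
16\pi^2v^2A&=\sum_{ij}|P_{ij}|^2\,\phi(u_{ij})\;,\nonumber\\
16\pi^2v^2B&=-2\sum_{ij}\mathrm{Re}\,P_{ij}^2\;\psi(u_{ij})\;,\label{sums}\\
16\pi^2v^2\xi&=\sum_{ij}|P_{ij}|^2\cosh u_{ij}\;.\nonumber
\end{align}
Since $\phi\le1\le\cosh u$, we have at once
\begin{equation}
A\le\xi\;.
\label{Abound}
\end{equation}

Our central claim is that, for $0\le\lambda\le1$,
\begin{equation}
\lambda A-B\;\ge\;-\kappa_\lambda\,\xi\;,\qquad
\kappa_\lambda\equiv\max_{u\ge0}R_\lambda(u)\;,\qquad
R_\lambda(u)\equiv\frac{2\psi(u)-\lambda\,[1+\phi(u)]}{1+\cosh u}\;.
\label{master}
\end{equation}
The maximum exists and is positive, because $R_\lambda(0)\le0$ and $R_\lambda$ tends to zero from above at large $u$.

To prove Eq.~(\ref{master}), we use Eq.~(\ref{null}) to shift $2\psi$ by a constant, chosen so that the sum can be bounded term by term. With $h(u)=2\psi(u)-\lambda-\kappa_\lambda$,
\begin{equation}
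16\pi^2v^2(\lambda A-B)=\sum_{ij}\left[\lambda|P_{ij}|^2\phi(u_{ij})+\mathrm{Re}\,P_{ij}^2\;h(u_{ij})\right]\;.
\label{shifted}
\end{equation}
This function satisfies
\begin{equation}
|h(u)|\le\lambda\,\phi(u)+\kappa_\lambda\cosh u\;.
\label{pointwise}
\end{equation}
The upper bound on $h$ is the definition of $\kappa_\lambda$. The lower bound follows from $\cosh u\ge1$ and $0\le1-\phi\le2\psi$. For $u>0$ the last inequality reads $3\sinh u\le u(1+2\cosh u)$, which holds for each Taylor coefficient separately. By Eq.~(\ref{pointwise}), each term of Eq.~(\ref{shifted}) is at least $-\kappa_\lambda|P_{ij}|^2\cosh u_{ij}$. Summing gives Eq.~(\ref{master}).

To evaluate $\kappa_\lambda$ it suffices to find one positive local maximum. Indeed, for $d>0$,
\begin{equation}
(d-R_\lambda)(1+\cosh u)\sinh u=\sum_{p\ge0}\left[d\,(1+4^p)-4p+\lambda(1+\delta_{p0})\right]\frac{u^{2p+1}}{(2p+1)!}\;.
\end{equation}
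The bracket is convex in $p$, so it changes sign at most twice. By Descartes' rule for power series \cite{Polya}, $R_\lambda=d$ has at most two positive solutions, counted with multiplicity. A local maximum of height $d$ accounts for both, so it is the global one. The values we need are in Table~\ref{kappas}.

\begin{table}
\begin{tabular}{c|ccc}
\hline
$\lambda$ & $0$ & $3/4$ & $1$\\
\hline
$u$ at the maximum & $2.09$ & $2.69$ & $2.85$\\
$\kappa_\lambda$ & $\;0.4526\;$ & $\;0.2863\;$ & $\;0.2489\;$\\
\hline
\end{tabular}
\caption{The constants in Eq.~(\ref{master}), rounded upward.}
\label{kappas}
\end{table}

\subsection{The $T$ Parameter Only}

Eqs.~(\ref{T}), (\ref{Abound}), and (\ref{master}), together with $B\ge0$, prove Eq.~(\ref{main}) with $\kappa=\kappa_1$.

To see that the whole interval is filled, take a unit flavor vector $\hat e$ and a pair of heavy states with
\begin{equation}
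\Theta_1=i\sqrt{w/M_1}\;\hat e\;,\qquad
\Theta_2=\sqrt{w/M_2}\;\hat e\;,\qquad
M_2=e^uM_1\;.
\label{pair}
\end{equation}
Then $\Theta M\Theta^T=0$, $P_{11}=P_{22}=w$, and $P_{12}^2=-w^2$. Eq.~(\ref{sums}) gives
\begin{equation}
\lambda A-B=-R_\lambda(u)\,\xi\;.
\label{pairT}
\end{equation}
This is the model of Ref.~\cite{HIM}, and for $\lambda=1$ we reproduce Eq.~(3.3) of that paper. As $M_2/M_1$ increases from $1$ to $17.4$, the ratio $\alpha T/\xi$ runs from $1$ to $-\kappa$.

For a general $\eps$, with eigenvalues below 1, place one such pair along each eigenvector with nonzero eigenvalue, all with the same $u$. The pairs are orthogonal, so Eq.~(\ref{pairT}) still holds. The ratios $w/M_1$ fix the eigenvalues of $\eps$, and the overall mass scale fixes $\xi$. These parameters do come from a Lagrangian of the form (\ref{lag}). The three rows $(\sqrt{1-\eps},\,\Theta)$ are orthonormal and can be completed to a unitary $U$, and the resulting $\mathcal{M}$ has a vanishing active block.

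The size of $\xi$ is limited by tree-level unitarity \cite{unitarity}. Let $y^2=\tr YY^\dagger$. At high energy, $s$-channel Higgs exchange among the states $N_iL_f$ gives a $J=0$ matrix $-Y_{fi}Y^*_{f'j}/16\pi$. Its nonzero eigenvalue is $-y^2/16\pi$, whatever the rank of $Y$. Requiring this to be at most $1/2$ in magnitude gives $y^2\le8\pi$, and so
\begin{equation}
\xi\le\frac{y^2\eps_\mathrm{max}}{32\pi^2}\le\frac{\eps_\mathrm{max}}{4\pi}\;,\qquad
\alpha T\ge-0.020\,\eps_\mathrm{max}\;.
\label{pert}
\end{equation}
For $\eps=0.0030$ this is $T\ge-0.008$, which falls short of the central value in Eq.~(\ref{LOTWfit}) by a factor of more than fifty. For a universal $\eps$, the cancellation $\alpha T+\eps=0$ would require $y^2\ge32\pi^2/\kappa\approx1270$.

\subsection{With the Vertex and the Box}

The matrix $K$ is positive semidefinite and $F$ is symmetric. Hence $0\le K_{ee}K_{\mu\mu}\le\frac12\tr K^2$ and $|F_{e\mu}|^2\le\frac12\tr FF^\dagger$. Eqs.~(\ref{vertex}) and (\ref{box}) then give
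\begin{equation}
-\tfrac14B\le\delta g_f\le A\;,\qquad
-\tfrac14B\le\delta_\mathrm{box}\le\tfrac14A\;.
\label{ABbounds}
\end{equation}
With $A\le\xi$ and $B\le\kappa_0\xi$, these become
\begin{equation}
-0.114\,\xi\le\delta g_f\le\xi\;,\qquad
-0.114\,\xi\le\delta_\mathrm{box}\le0.25\,\xi\;.
\end{equation}

Once the box is included, the combination $\alpha T+\eps$ of Ref.~\cite{LOTW} is replaced by $\alpha T-\delta_\mathrm{box}+\bar\eps$. Its loop part obeys
\begin{equation}
\alpha T-\delta_\mathrm{box}\ge\tfrac34A-B\ge-\kappa_{3/4}\,\xi\;.
\end{equation}
This bound is also optimal. Two identical pairs of the form (\ref{pair}), one coupled to $e$ and one to $\mu$, have $\delta_\mathrm{box}=A/4$ and saturate it at $u=2.69$. The box therefore raises the 2.0\% of Eq.~(\ref{pert}) only to 2.3\%.

\subsection{With Vanishing Radiative Masses}

So far the radiative neutrino masses have been unrestricted. At one loop they are \cite{radiative}
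\begin{equation}
\delta m_\nu\propto\sum_iM_i\,\Theta_i\Theta_i^T\left[\ln M_i+r(M_i)\right]\;,
\end{equation}
where
\begin{equation}
r(M)=\frac{3M_Z^2\,q(M^2/M_Z^2)+M_H^2\,q(M^2/M_H^2)}{3M_Z^2+M_H^2}\;,\qquad
q(z)=\frac{\ln z}{2(z-1)}\;.
\end{equation}
Constants in the square bracket drop out by Eq.~(\ref{sumrules}). The function $r$ is decreasing, and $0<r<0.072$ for $M\ge500$~GeV. We now show that
\begin{equation}
\alpha T\ge-0.011\,\xi\qquad\mbox{if $\delta m_\nu=0$ and all $M_i\ge500$~GeV.}
\label{tight}
\end{equation}

The new condition lets us shift $2\psi$ by a multiple of $u^2$ as well as by a constant. The analog of Eq.~(\ref{pointwise}) is
\begin{equation}
\left|\,2\psi(u)-1.01-0.3\,u^2\right|\le\phi(u)+0.01\cosh u\;.
\label{pointwise2}
\end{equation}
It is equivalent to $g_-\le0.3\le g_+$, where $g_\pm=[2\psi-1.01\pm(\phi+0.01\cosh u)]/u^2$.

To verify this, let $0<d<0.5$. The coefficient of $u^{2p+1}/(2p+1)!$ in $(g_\pm-d)\,u^2\sinh u$ is
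\begin{equation}
a_p^\pm=4p-1.01-2p(2p+1)\,d\pm\left(\delta_{p0}+0.01\times4^p\right)\;.
\end{equation}
The sequence $a_p^-$ is concave, so it changes sign at most twice. The sequence $a_p^+$ vanishes at $p=0$ and has positive third differences for $p\ge1$, so it changes sign at most three times. It is positive both at $p=1$ and at large $p$, which reduces this to two.

Each of $g_\pm$ thus takes the value $d$ at most twice, counted with multiplicity. At the ends of the positive axis, $g_-$ tends to $-\infty$, while $g_+$ tends to $0.505$ and $+\infty$. The local maximum $g_-(3.36)=0.2966$ and the local minimum $g_+(5.72)=0.3054$ are therefore global, and Eq.~(\ref{pointwise2}) follows.

For any real numbers $t_i$,
\begin{equation}
\sum_{ij}P_{ij}^2\,t_it_j=\Big\|\sum_it_iM_i\Theta_i\Theta_i^T\Big\|^2\;,
\label{norm}
\end{equation}
where the norm is the Frobenius norm. Let $D=\sum_iM_i\ln M_i\,\Theta_i\Theta_i^T$. Eqs.~(\ref{null}) and (\ref{norm}) give $\sum_{ij}P_{ij}^2u_{ij}^2=-2\|D\|^2$. Bounding term by term as before, we find
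\begin{equation}
\alpha T\ge-0.01\,\xi-\frac{0.6\,\|D\|^2}{16\pi^2v^2}\;.
\end{equation}
If $\delta m_\nu=0$, then $D=-\sum_i[r(M_i)-0.036]\,M_i\Theta_i\Theta_i^T$. Eq.~(\ref{norm}) then gives
\begin{equation}
\|D\|^2\le(0.036)^2\sum_{ij}|P_{ij}|^2\le0.0013\times16\pi^2v^2\xi\;,
\end{equation}
which proves Eq.~(\ref{tight}).

The constant in Eq.~(\ref{tight}) cannot be replaced by zero. Take three states that mix with a single flavor, with masses $M(e^{-u},1,e^u)$. The two conditions $\Theta M\Theta^T=0$ and $\delta m_\nu=0$ fix the three numbers $M_i\Theta_i^2$ up to a common factor. As $M\to\infty$ their ratio approaches $1:-2:1$, and
\begin{equation}
\frac{\alpha T}{\xi}\to\frac{6+8\phi(u)+2\phi(2u)-16\psi(u)+4\psi(2u)}{6+8\cosh u+2\cosh2u}\;.
\end{equation}
This equals $-0.0080$ at $u=3.1$. Thus, with tuning, $T$ can be negative while the light neutrinos remain massless through one loop, even for $n=3$. The optimal constant in Eq.~(\ref{tight}) lies between $0.0080$ and $0.011$; we have not determined it.

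\section{The Fit}
\label{fit}

With $s^2=0.231$, Eqs.~(\ref{dev}) and (\ref{obs}) give
\begin{equation}
\eps_W=(0.39\pm0.57)\times10^{-3}\;,\qquad
\eps_Z=(-0.01\pm0.42)\times10^{-3}\;,
\end{equation}
with a correlation of $0.09$. The average with the smallest variance is
\begin{equation}
\eps_\mathrm{fit}\equiv0.34\,\eps_W+0.66\,\eps_Z=(0.13\pm0.35)\times10^{-3}\;.
\end{equation}
The upper end of its 95\% confidence interval is $0.82\times10^{-3}$.

At tree level $\eps_\mathrm{fit}$ equals $\bar\eps$. With the loops, Eqs.~(\ref{ABbounds}), (\ref{master}), and (\ref{pert}) give
\begin{align}
\eps_\mathrm{fit}-\bar\eps&=1.79\,\alpha T-\delta_\mathrm{box}-0.92\,\delta g\nonumber\\
&\ge0.62\,A-1.79\,B\nonumber\\
&\ge0.82\left(\tfrac34A-B\right)-0.97\,B\nonumber\\
&\ge-0.674\,\xi\;\ge\;-0.054\,\eps_\mathrm{max}\;.
\label{chain}
\end{align}

For a universal suppression, $\eps_\mathrm{max}=\bar\eps=\eps$. Every singlet sector with $y^2\le8\pi$ must then satisfy
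\begin{equation}
\eps<0.87\times10^{-3}\qquad(95\%\ \mathrm{C.L.})\;.
\label{limit}
\end{equation}
The corresponding mixing angle is below $0.030$, compared with $0.055\pm0.010$ in Ref.~\cite{LOTW}. The value $\eps=0.0030$ is more than $7\sigma$ from the data, even with the most favorable loops.

For a general flavor pattern we use $\eps_\mathrm{max}\le\tr\,\eps\le4\bar\eps+(\eps_\tau-\eps_\mu)$. This multiplies a loop term, so the tree-level relation $g_\tau/g_\mu=1-(\eps_\tau-\eps_\mu)/2$ is sufficient. It gives $\eps_\tau-\eps_\mu=-0.0020\pm0.0028$. Eq.~(\ref{chain}) becomes
\begin{equation}
0.78\,\bar\eps\;\le\;\eps_\mathrm{fit}+0.054\,(\eps_\tau-\eps_\mu)=(0.02\pm0.38)\times10^{-3}\;,
\end{equation}
and therefore
\begin{equation}
\frac{\eps_e+\eps_\mu}{2}<1.0\times10^{-3}\qquad(95\%\ \mathrm{C.L.})\;.
\label{limit2}
\end{equation}

For comparison, the tree-level global fit of Ref.~\cite{Blennow} allows $\eps_e/2$ up to about $1.4\times10^{-3}$. The smaller number here comes from different and more recent data. The role of our inequalities is to make it valid for every perturbative singlet sector with the Yukawa-enhanced loops included.

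\section{Conclusions and Discussion}

In a theory whose only new fields are gauge singlet fermions, the parameters $\eps$ and $T$ of Ref.~\cite{LOTW} are not independent. Eq.~(\ref{main}) gives their exact allowed region at one loop. The most negative $T$ is reached by pairs of Majorana states with a mass ratio of $17.4$, and no number of further states or phases does better. Within the unitarity limit, $T$ cancels at most 2\% of a universal $\eps$. Under the conditions of Eq.~(\ref{tight}), it cancels less than 0.1\%.

This supports the conclusion of Ref.~\cite{FM} on more general grounds. Small radiative masses do not force $T$ to be positive, but no assumption about them is needed to show that a negative $T$ is small. The bound also identifies the only flavor pattern in which $T$ can cancel the shift in $G_F$. By Eq.~(\ref{pert}), $\alpha T+\bar\eps=0$ requires $\tr\,\eps\ge50\,\bar\eps$, so the mixing must lie almost entirely in the $\tau$ flavor.

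All of our inequalities are one-loop statements, and higher orders may change the constants near $y^2=8\pi$. Eqs.~(\ref{limit}) and (\ref{limit2}) rest on two and three observables, respectively, rather than on a global fit. They also omit SM radiative corrections to the coefficient of $\eps$, which we expect to be at the level of several percent. A global analysis could allow for all singlet sectors at once by adding $T$, $\delta g_f$, and $\delta_\mathrm{box}$ as parameters restricted to the ranges found here.

Finally, Eq.~(\ref{main}) can be used as a test. If future measurements establish both a nonzero $\eps$ and $\alpha T<-0.020\,\eps_\mathrm{max}$, weakly coupled singlet fermions cannot be the only new physics.

\end{document}
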